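\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry,natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\T}{^\intercal}
\newcommand{\dg}{^\dagger}
\newcommand{\ep}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textit{Original Article}

\medskip
{\LARGE Universal Difference-in-Differences\\[2pt]
without a Correct Odds Ratio Model}

\bigskip
\textbf{Abstract}
\end{center}

\noindent Universal difference-in-differences (UDiD) identifies causal effects on the treated by assuming that a confounding odds ratio is stable over time. Its doubly robust estimator relies on a correct model for that odds ratio. We remove this requirement. We use four working models, arranged in two pairs, and obtain an estimator that is consistent and asymptotically normal when one model in each pair is correct. Two of the four resulting combinations involve no model for the odds ratio. The estimator is efficient when all four models are correct, and no other combination of them permits uniformly consistent estimation. We also find the minimax error when the four functions are supplied by black-box learners. Finally, we ask whether UDiD has a doubly robust estimator whose two nuisance components share nothing, in the sense of being locally variation independent. For a categorical outcome, such an estimator exists if and only if the outcome has at least four levels.

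\medskip
\noindent KEY WORDS: Difference-in-differences, double robustness, equi-confounding, minimax rates, odds ratios, variation independence.

\section{Introduction}

Universal difference-in-differences (UDiD) replaces parallel trends with odds ratio equi-confounding (OREC). Under OREC, the odds ratio between treatment and the treatment-free outcome is the same before and after an intervention. \citet{TPR}, hereafter TPR, showed that this identifies effects on the treated for outcomes of any type. Their estimator is consistent if the odds ratio model is correct and, in addition, either the outcome models or the treatment models are correct. The odds ratio enters both sets of models, and TPR regard its correct specification as necessary for double robustness. This is a serious restriction, since the odds ratio describes the unmeasured confounding.

In this paper, we show that the restriction can be dropped. OREC is symmetric in group and time, so a model for how the control distribution changes over time can stand in for the odds ratio model. Section \ref{sec:ident} turns this into an exact formula for the bias. Section \ref{sec:param} gives an estimator that is valid in the model of TPR and in two further models that leave the odds ratio unspecified. Section \ref{sec:ml} shows that no estimator improves on the bias formula, except by relying on the outcome regression alone. Section \ref{sec:levels} determines the outcome types for which one can dispense with every shared nuisance function. Section \ref{sec:illus} gives an example, and the proofs are in the Appendix.

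The closest work is \citet{PT}, who derived the efficient influence function under OREC and an efficient estimator built on nonparametric estimates of the odds ratio. Our estimating function equals theirs at the truth. What is new is its parametrization, the robustness that follows, and the converse results. Product biases are studied in general by \citet{RSR}. \citet{Lip} combines group and time density ratios for the covariates, with the same pattern of signs as ours, under a strengthened parallel trends assumption. Our lower bounds use the structure-agnostic framework of \citet{BKW} and \citet{JS}, and a standard mixing argument in the spirit of \citet{RRitov}. \citet{RR} and \citet{Ying} give conditions for the existence of doubly robust estimating functions under a given parametrization. The first step of our impossibility proof is a version of their necessary condition; the remaining steps rule out all parametrizations at once.

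\section{Notation and A Brief Review of UDiD}

We observe $n$ independent copies of $O=(Y_0,Y_1,A,X)$, consisting of pre- and post-exposure outcomes, a binary treatment, and covariates. Write $\Pn$ for the sample average and $e(x)=\Pr(A=1\mid X=x)$. Let $Y_t^0$ be the treatment-free potential outcome at time $t$, and let $f_{at}(y\mid x)$ be its density given $A=a$ and $X=x$.

\begin{assumption}\label{a1}
$Y_0=Y_0^0$, and $Y_1=Y_1^0$ when $A=0$. For each $x$, $0<e(x)<1$ and the four densities $f_{at}(\cdot\mid x)$ have the same support.
\end{assumption}

\begin{assumption}[OREC]\label{a2}
For each $x$, the ratios $f_{11}/f_{01}$ and $f_{10}/f_{00}$ are proportional as functions of $y$.
\end{assumption}

Both assumptions are in force throughout. For a given nonconstant function $m$, the target is
\[
\psi=E\{m(Y_1)\mid A=1\}-\psi_0,\qquad \psi_0=E\{m(Y_1^0)\mid A=1\}.
\]
The choice $m(y)=y$ gives the average effect on the treated, and indicators give the counterfactual distribution function. Define the pre-exposure \emph{treatment odds} and the counterfactual \emph{outcome regression} by
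\[
\omega(y,x)=\frac{\Pr(A=1\mid Y_0=y,X=x)}{\Pr(A=0\mid Y_0=y,X=x)},\qquad
\mu(x)=E\{m(Y_1^0)\mid A=1,X=x\}.
\]
The odds ratio is $\omega(y,x)/\omega(y_{\rm ref},x)$ for a reference value $y_{\rm ref}$. TPR multiply $f_{01}$ by it to recover $f_{11}$ up to a constant. Their result (their Section 3.2) requires a correct odds ratio model together with correct models for either (i) $f_{00}$ and $f_{01}$, or (ii) the treatment odds at both times.

\section{Multiply Robust Universal DiD}

\subsection{Identification via Time Ratio Weighting}\label{sec:ident}

Define the \emph{time ratio} among controls and a normalizing function by
\[
g(y,x)=\frac{f_{01}(y\mid x)}{f_{00}(y\mid x)},\qquad
b(x)=\frac{1}{E\{g(Y_0,X)\mid A=1,X=x\}}.
\]
OREC says that $f_{11}=b\,g\,f_{10}$. Equivalently, the treatment odds given $(Y_1^0,X)$ is $b\,\omega$. The missing density can therefore be reached by reweighting controls at time 1 with $\omega$, or by reweighting treated units at time 0 with $g$. We add the two routes and subtract their overlap. For working functions $(\omega\dg,g\dg,b\dg,\mu\dg)$ and a function $v(y,x)$, let
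\begin{align*}
W\dg[v]&=(1-A)\,\omega\dg(Y_1,X)\,v(Y_1,X)\\
&\qquad+\{A-(1-A)\,\omega\dg(Y_0,X)\}\,g\dg(Y_0,X)\,v(Y_0,X),\\
\phi\dg&=A\mu\dg(X)+b\dg(X)\,W\dg[m-\mu\dg].
\end{align*}
We write $\phi$ for $\phi\dg$ at the true functions.

\begin{theorem}\label{t1}
Suppose that all the terms involved are integrable. With functions of $(y,x)$ evaluated at $(Y_0,X)$ unless shown otherwise,
\begin{align}
E(W\dg[v]\mid X)&=\frac{E\{Av(Y_1^0,X)\mid X\}}{b(X)}-E\{(1-A)(\omega\dg-\omega)(g\dg-g)v\mid X\},\label{e1}\\
E(\phi\dg)-\Pr(A=1)\psi_0&=-E\{A(b\dg/b-1)(\mu\dg-\mu)\}\notag\\
&\qquad-E\{(1-A)\,b\dg(\omega\dg-\omega)(g\dg-g)(m-\mu\dg)\}.\label{e2}
\end{align}
\end{theorem}

The bias vanishes when one of $\omega\dg,g\dg$ is correct and one of $b\dg,\mu\dg$ is correct. It has no term in the squared error of the odds ratio.

\subsection{Estimation via Parametric Working Models}\label{sec:param}

For \eqref{e2} to be useful, we must be able to fit $b$ and $\mu$ without knowing the odds ratio. Identity \eqref{e1} allows this. Posit parametric models for $\omega,g,b,\mu$ with separate parameters. Let $s_\omega,s_g,s_b,s_\mu$ be the gradients of $\log\omega,\log g,\log b,\mu$ in those parameters. With each function replaced by its model, solve in turn
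\begin{align}
&\Pn\Big[s_\omega(Y_0,X)\Big\{A-\frac{\omega}{1+\omega}(Y_0,X)\Big\}\Big]=0,\label{f1}\\
&\Pn\Big[(1-A)\Big\{\frac{s_g}{1+g}(Y_1,X)-\frac{s_g\,g}{1+g}(Y_0,X)\Big\}\Big]=0,\label{f2}\\
&\Pn\big[s_b(X)\{A-b(X)\widehat W[1]\}\big]=0,\label{f3}\\
&\Pn\big[s_\mu(X)\widehat W[m-\mu]\big]=0.\label{f4}
\end{align}
Here $\widehat W$ uses the fitted $\omega$ and $g$. Equation \eqref{f1} is a logistic regression of $A$ on $(Y_0,X)$. Equation \eqref{f2} is a logistic regression of the period on outcome and covariates in the stacked control data, a familiar way to fit a density ratio \citep{Qin}. The estimator is
\begin{equation}\label{est}
\widehat\psi=\Pn\{Am(Y_1)-\widehat\phi\}/\Pn(A).
\end{equation}

\begin{theorem}\label{t2}
Assume the regularity conditions of Appendix \ref{app:reg}. Suppose that the model for $\omega$ or for $g$ is correct, and that the model for $b$ or for $\mu$ is correct. Then $\sqrt n(\widehat\psi-\psi)$ is asymptotically normal with mean zero, and the sandwich estimator of its variance is consistent. If all four models are correct, $\widehat\psi$ has the efficient influence function
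\[
D=\{Am(Y_1)-\phi-A\psi\}/\Pr(A=1).
\]
\end{theorem}

To compare this with TPR, use the four working models that their specification induces, with redundant parameters removed. In their case (i), the models for $g$ and $\mu$ are correct. In their case (ii), the models for $\omega$ and $b$ are correct. Theorem \ref{t2} thus covers both cases. It also covers every law at which the model for $g$ and one of the models for $b,\mu$ are correct, whatever the odds ratio may be. The appendix of TPR allows a further hybrid configuration, and Appendix \ref{app:hybrid} gives a variant that retains it.

\subsection{Estimation via Machine Learning, and Its Optimality}\label{sec:ml}

In this subsection $m$ is bounded and $\|v\|^2=E\{v(Y_0,X)^2\}$. Split the sample into a fixed number of folds of about equal size. In \eqref{est}, evaluate $\widehat\phi$ on each fold with functions learned from the other folds \citep{DML}.

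\begin{proposition}\label{p1}
Suppose that $\omega,g,b,1/b$ and the four estimates are uniformly bounded, and that the four estimates are consistent in $\|\cdot\|$. Then
\[
\widehat\psi-\psi=\Pn(D)+O_P\big(\|\widehat\omega-\omega\|\,\|\widehat g-g\|+\|\widehat b-b\|\,\|\widehat\mu-\mu\|\big)+o_P(n^{-1/2}),
\]
where the errors are maximized over folds.
\end{proposition}

For example, if $g$ and $\mu$ are estimated at the parametric rate as in Section \ref{sec:param}, then $\widehat\psi$ is efficient however slowly the odds ratio and $b$ are learned.

To state the converse, call the law of $(A,Y_0,Y_1)$ at one covariate value a \emph{cell law}. It has nuisance values $(\omega,g,b,\mu)$, where $\omega$ and $g$ are functions of $y$, and $b$ and $\mu$ are numbers. Put
\[
V=\big(\,g-1,\ \ \omega(bg-1),\ \ b\,\omega g\,(m-\mu)\,\big)\T .
\]
A cell law is \emph{nondegenerate} if $\omega$ and $g$ are bounded away from zero and infinity, and the three components of $V$ are linearly independent functions of $y$ (modulo null sets).

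\begin{proposition}\label{p2}
Every $(\omega',g',b',\mu')$ that is close enough in supremum norm to the nuisance values of a nondegenerate cell law belongs to some cell law. If the outcome has $K$ levels with $4\le K<\infty$, the nondegenerate laws are open and dense among the positive cell laws.
\end{proposition}

Near such a law, the four functions vary freely. In particular, $g$, $b$ and $\mu$ place no local restriction on the odds ratio.

Now take as working functions the nuisance values of a fixed nondegenerate cell law. For $\ep=(\ep_\omega,\ep_g,\ep_b,\ep_\mu)\in[0,1]^4$, let $\mathcal P(\ep)$ consist of the laws under which $X$ is uniform on $[0,1]$, the ratios $\omega/\omega\dg$, $g/g\dg$, $b/b\dg$ lie in $[1/2,2]$, and
\[
\|\omega-\omega\dg\|\le\ep_\omega,\quad \|g-g\dg\|\le\ep_g,\quad \|b-b\dg\|\le\ep_b,\quad\|\mu-\mu\dg\|\le\ep_\mu .
\]

\begin{theorem}\label{t3}
Up to constants that depend only on $m$ and the fixed cell law,
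\[
\inf_{\widehat\psi}\ \sup_{\mathcal P(\ep)}E|\widehat\psi-\psi|\ \asymp\ n^{-1/2}+\min\{\ep_\mu,\ \ep_\omega\ep_g+\ep_b\ep_\mu\}.
\]
Moreover, no estimator is uniformly consistent over the laws in $\mathcal P(1,1,1,1)$ with $\omega=\omega\dg$ and $g=g\dg$. The same is true of the laws in that class with $b=b\dg$ and $\mu$ constant in $x$.
\end{theorem}

The rate is attained by \eqref{est}, truncated to the range of $\psi$, with $\widehat\phi$ equal to either $\phi\dg$ or $A\mu\dg$. The last two statements show that Theorem \ref{t2} lists all the combinations of models that suffice. Any other combination is contained in $\{\omega,g\}$ or in $\{b,\mu\}$, and these fail even when the models are as simple as possible.

\subsection{Double Robustness and the Number of Outcome Levels}\label{sec:levels}

By Theorem \ref{t1}, we may pair the treatment side $(\omega,b)$ with the outcome side $(g,\mu)$, and either side suffices. By Proposition \ref{p2}, the two sides share nothing near a nondegenerate law. One would like such a pair to exist for every outcome type. We now show that it does not, whichever nuisance functions and estimator are used.

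Let the outcome have $K\ge2$ levels, and let $\Theta$ be the open simplex of positive cell laws. A \emph{nuisance pair} on a nonempty open set $U\subset\Theta$ consists of two continuously differentiable maps $\eta_1,\eta_2$ from $U$ to Euclidean spaces whose combined Jacobian has full row rank everywhere. The rank condition expresses local variation independence.

The pair is \emph{doubly robust} if, for every value $(h_1,h_2)$ of $(\eta_1,\eta_2)$, some estimator of $\psi$ is uniformly consistent over the following laws: $X$ is uniform on $[0,1]$, the cell law $\theta(x)$ lies in $U$ for all $x$, and either $\eta_1\{\theta(x)\}\equiv h_1$ or $\eta_2\{\theta(x)\}\equiv h_2$. The estimator may depend on $(h_1,h_2)$. This is a weak requirement, since each working model contains a single, constant function. Triple robustness is defined in the same way with three maps, any one of which suffices.

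\begin{theorem}\label{t4}
For any nonconstant $m$, a doubly robust nuisance pair exists on some open set if and only if $K\ge4$. When $K\ge4$, $\eta_1=(\omega,b)$ and $\eta_2=(g,\mu)$ form such a pair near every nondegenerate law. A triply robust collection does not exist for any $K$.
\end{theorem}

Theorems \ref{t1} and \ref{t2} still hold for binary and three-level outcomes. Theorem \ref{t4} says that for these outcomes the two sides of a doubly robust procedure must constrain each other.

\section{Illustration: Gaussian Outcomes among Controls}\label{sec:illus}

Let $m(y)=y$, and let $x$ include an intercept. Suppose that $Y_t\sim N(x\T\tau+t\delta,\sigma^2)$ among controls with $X=x$. Among the treated, suppose only that $Y_0=X\T\kappa+\epsilon$, where $\epsilon$ is independent of $X$ and has a positive density with an everywhere finite moment generating function $M$. The propensity score is arbitrary. With $\lambda=\delta/\sigma^2$,
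\begin{align*}
\log g(y,x)&=\lambda(y-x\T\tau)-\lambda\delta/2,\\
\log b(x)&=\lambda x\T(\tau-\kappa)+\lambda\delta/2-\log M(\lambda),\\
\mu(x)&=x\T\kappa+M'(\lambda)/M(\lambda).
\end{align*}
Linear models for $\log g$, $\log b$ and $\mu$ are therefore correct for every such error law, and Theorem \ref{t2} applies subject to its regularity conditions. By contrast, a log odds ratio that is linear in $y$, as in the main Zika analysis of TPR, is correct only if $\epsilon$ is normal with variance exactly $\sigma^2$.

\section{Concluding Remarks}

Robust UDiD inference does not require a correct odds ratio model, because a model for the time ratio among controls can take its place. The conclusion is simplest under the latent-variable model that TPR use to motivate OREC. They show that the treatment odds is then the same at both times, so that $b\equiv1$. By \eqref{e1}, $\Pn(W\dg[m])/\Pn(A)$ is then consistent for $\psi_0$, for every bounded $m$, as soon as either $\omega\dg$ or $g\dg$ is correct.

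Our results protect against misspecified working models, not against a failure of OREC. The variation independence in Proposition \ref{p2} is local. Theorem \ref{t3} concerns nondegenerate laws, so it does not give the minimax error for outcomes with two or three levels.

\appendix
\section*{Appendix}

\section{Details of the Main Paper}

\subsection{Regularity Conditions}\label{app:reg}

For Theorem \ref{t2}, the stacked parameter $\zeta$ ranges over a compact set, and $E\{Am(Y_1)^2\}<\infty$. The functions averaged in \eqref{f1}--\eqref{f4}, and $\phi\dg$, are continuously differentiable in $\zeta$. They and their derivatives have a square-integrable envelope, and the terms in Theorem \ref{t1} are integrable. Each population equation has a unique root given the roots of the earlier ones. The resulting root $\zeta\dg$ is interior, and the population Jacobian is nonsingular there. The sample equations have a solution with probability tending to one.

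\subsection{A Hybrid Configuration}\label{app:hybrid}

The calculations in the appendix of TPR also cover the case in which the odds ratio, $f_{00}$ and the time-1 treatment odds are modeled correctly, but the time-0 odds and $f_{01}$ are not. The following variant retains this case, at the price of giving up the combination $\{g,b\}$.

Let $\widehat\omega$, $\widehat\omega_1$ and $\widehat f_{00}$ be their fits of the odds at the two times and of $f_{00}$. Set $\widehat b=\widehat\omega_1/\widehat\omega$, and obtain $\widehat g,\widehat\mu$ from \eqref{f2} and \eqref{f4}. Put $\widehat u=\widehat g(Y_0,X)\{m(Y_0)-\widehat\mu(X)\}$, and let $\widehat k(X)$ be its mean when $Y_0$ has density proportional to $\widehat\omega\widehat f_{00}$. Let $\widehat\lambda$ be $\Pn(A\widehat u\widehat k)/\Pn(A\widehat k^2)$ truncated to $[0,1]$. Subtract $\widehat\lambda\,\widehat b\,\widehat k\,\{A-(1-A)\widehat\omega(Y_0,X)\}$ from $\widehat\phi$.

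Assume that the fits converge, with envelopes as above, and mark limits by daggers. If $k\dg\equiv0$, the correction vanishes in the limit. Otherwise $\widehat\lambda$ has a limit $\lambda\dg$. There are three cases.
\begin{itemize}
\item If $\omega\dg=\omega$, the correction has mean zero, so a correct model for $\omega_1$ or $\mu$ suffices.
\item If the models for $g$ and $\mu$ are correct, then $E(Au\dg\mid X)=0$. Hence $\lambda\dg k\dg=0$.
\item In the hybrid case, $\omega\dg f_{00}\propto f_{10}$ and $E(u\dg\mid A=1,X)=k\dg$. Hence $\lambda\dg k\dg=k\dg$, and $b\dg\{A-(1-A)\omega\dg\}(u\dg-k\dg)$ has mean zero. What remains is $A\mu\dg+(1-A)\,b\,\omega(Y_1,X)\{m(Y_1)-\mu\dg\}$, whose mean is $\Pr(A=1)\psi_0$.
\end{itemize}
The variant is consistent in each case.

\section{Proof of the Results}

\subsection{Proofs of Theorems \ref{t1} and \ref{t2} and Proposition \ref{p1}}

\textit{Theorem \ref{t1}.} Fix $x$. Since $f_{01}=gf_{00}$ and $ef_{10}=(1-e)\omega f_{00}$,
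\[
E(W\dg[v]\mid X=x)=(1-e)\int(\omega\dg g+\omega g\dg-\omega\dg g\dg)\,v\,f_{00}.
\]
The bracket equals $\omega g-(\omega\dg-\omega)(g\dg-g)$, and $(1-e)\omega gf_{00}=ef_{11}/b$ by OREC. This proves \eqref{e1}. Take $v=m-\mu\dg$, multiply by $b\dg$, and add $e\mu\dg$. Then \eqref{e2} follows from
\[
e\mu\dg+e\,(b\dg/b)(\mu-\mu\dg)=e\mu-e\,(b\dg/b-1)(\mu\dg-\mu).
\]

\medskip\noindent\textit{Theorem \ref{t2}.} By Theorems 5.9 and 5.21 of \citet{vdV}, $\widehat\zeta$ converges to $\zeta\dg$ and is asymptotically linear. A correct model for $\omega$ solves the population version of \eqref{f1}. A correct model for $g$ solves that of \eqref{f2}, because $f_{01}=gf_{00}$. By uniqueness of the roots, $\omega\dg=\omega$ or $g\dg=g$, so the last term of \eqref{e1} vanishes. Therefore
\[
E(W\dg[1]\mid X)=e/b,\qquad E(W\dg[m-\mu]\mid X)=0 .
\]
A correct model for $b$ thus solves the population version of \eqref{f3}, and a correct model for $\mu$ solves that of \eqref{f4}. Hence $b\dg=b$ or $\mu\dg=\mu$, and \eqref{e2} gives $E(\phi\dg)=\Pr(A=1)\psi_0$.

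Writing $\phi_\zeta$ for the working version of $\phi$, a Taylor expansion gives
\[
\Pn(\widehat\phi)=\Pn(\phi\dg)+\{\partial_\zeta E(\phi_\zeta)|_{\zeta\dg}\}\T(\widehat\zeta-\zeta\dg)+o_P(n^{-1/2}).
\]
This proves asymptotic normality. The sandwich estimator is consistent by the uniform law of large numbers. If all four models are correct, \eqref{e2} shows that $E(\phi_\zeta)$ does not change when one of the four parameter blocks moves. The derivative is then zero, and the influence function is $D$. This is the efficient influence function of \citet{PT}, written in terms of $(\omega,g,b,\mu)$.

\medskip\noindent\textit{Proposition \ref{p1}.} We have $\widehat\psi-\psi=\Pn\{Am(Y_1)-\widehat\phi-A\psi\}/\Pn(A)$. Condition on the training data for one fold. Since $g$ is bounded, $E\{(1-A)v(Y_1,X)^2\}\le C\|v\|^2$ for every $v$. Hence $\widehat\phi-\phi$ has second moment $o_P(1)$, and its centered average over the fold is $o_P(n^{-1/2})$. Its mean is bounded by the stated products, by \eqref{e2} and the Cauchy--Schwarz inequality. Summing over folds completes the proof.

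\subsection{Cell Laws and the Proof of Proposition \ref{p2}}\label{app:cell}

For a cell law, let $P$, $Q$ and $R$ be the measures $\Pr(A=0,Y_0\in\cdot)$, $\Pr(A=1,Y_0\in\cdot)$ and $\Pr(A=0,Y_1\in\cdot)$. Write $|\cdot|$ for total mass, and put
\[
S=b\,\omega gP,\qquad e=|Q|,\qquad F=e\mu=\int m\,dS .
\]
Then $Q=\omega P$, $R=gP$, and
\begin{equation}\label{V}
\int V\,dP=0 .
\end{equation}
The three components of \eqref{V} say that $|R|=|P|$, that $|S|=|Q|$, and that $\mu$ is the mean of $m$ under $S/|S|$. Conversely, suppose that positive $\omega,g,b,P$ and a number $\mu$ satisfy \eqref{V}. Then $(P,\omega P,gP)$, rescaled so that $|P|+|Q|=1$, comes from a cell law with these nuisance values.

To prove Proposition \ref{p2}, let $V'$ be formed from the primed values and set
\[
P'=(1+\lambda\T V)P,\qquad \lambda=-\Big(\int V'V\T dP\Big)^{-1}\int V'\,dP .
\]
The matrix is invertible near a nondegenerate law, and $\lambda$ is small by \eqref{V}. So $P'$ is positive and $\int V'dP'=0$, which proves the first claim. For finite $K$, this is a smooth local right inverse of the map $(P,Q,R)\mapsto(\omega,g,b,\mu)$. That map therefore has full row rank at nondegenerate laws.

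For the second claim, we construct examples. Operations on vectors are entrywise. Choose a positive vector $S$, and let $z=m-\sum mS/\sum S$. Choose $w$ with entries in $(-1,1)$ and a positive $t$ such that $\sum Sw=\sum Swt=0$. Put
\begin{equation}\label{ex}
Q=S(1-w),\qquad P=Qt,\qquad R=St .
\end{equation}
After rescaling, this is a cell law with $b=1$ and with the given $S$. The components of $PV$ are
\[
R-P=Swt,\qquad S-Q=Sw,\qquad Sz .
\]
If $K\ge4$, take $w$ with no zero entry and not proportional to $z$. The solutions $t$ of $\sum Swt=0$ form a space of dimension $K-1\ge3$ that contains the constant vector. So some positive solution has $wt\notin\operatorname{span}\{w,z\}$, and the law is nondegenerate. The determinant of $\int VV\T dP$ is thus a rational function on $\Theta$ that is not identically zero. It is nonzero on an open dense set.

\subsection{A Mixing Lemma}

\begin{lemma}\label{mix}
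Let $\Pi_0,\Pi_1$ be finitely supported distributions on cell laws with the same barycenter $\bar\theta$, and let $\Delta=|E_{\Pi_0}F-E_{\Pi_1}F|/e(\bar\theta)$. For every $n$ and every estimator, there are $j\in\{0,1\}$ and a law with $X$ uniform on $[0,1]$ and all cell laws in the support of $\Pi_j$, under which
\[
\Pr(|\widehat\psi-\psi|\ge\Delta/3)\ge1/3 .
\]
\end{lemma}

\noindent\textit{Proof.} Assume $\Delta>0$. Divide $[0,1]$ into $M$ equal intervals, and give them independent cell laws drawn from $\Pi_j$. As $M\to\infty$, the random target converges in probability to
\[
\psi^j=[E_{\bar\theta}\{Am(Y_1)\}-E_{\Pi_j}F]/e(\bar\theta),
\]
and $|\psi^0-\psi^1|=\Delta$. The two marginal distributions of the data agree on the event that the $X_i$ fall in distinct intervals, and this event has probability tending to one. The events $\{|\widehat\psi-\psi^j|<\Delta/2\}$ are disjoint. Hence, for some $j$, the $j$th event has probability at most $1/2+o(1)$ under the $j$th mixture. For large $M$, we get $\Pr(|\widehat\psi-\psi|\ge\Delta/3)\ge1/3$ under that mixture, and so under one of its components. \hfill$\square$

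\medskip
The lemma also applies to mixtures of positive measures whose total mass is not one. Normalize each measure, and multiply its weight by its relative mass. The nuisance values and $\Delta$ are unchanged, because $F$ and $e$ are homogeneous of degree one.

\subsection{Proof of Theorem \ref{t3}}

\textit{Upper bound.} By \eqref{e2}, $\phi\dg$ has bias at most $C(\ep_\omega\ep_g+\ep_b\ep_\mu)$, while $A\mu\dg$ has bias at most $\ep_\mu$. Both are bounded. Over the class, $\Pr(A=1)$ is bounded below, so $\Pn(A)<\Pr(A=1)/2$ has probability $O(1/n)$. Use the better of the two in \eqref{est}, and truncate at $\pm2\sup|m|$.

\medskip\noindent\textit{Lower bound.} We prove separate bounds of order $n^{-1/2}$, $\ep_b\ep_\mu$ and $\min(\ep_\omega\ep_g,\ep_\mu)$. Their sum is at least the stated rate. Daggers refer to the fixed cell law, and $c>0$ is a small constant.

Let $p=P\dg/|P\dg|$ and $r=R\dg/|R\dg|$. Given $(P,Q,R)$ with $|P|=|R|$, let $(Y_0,Y_1)$ have measure $Q\otimes r$ on $\{A=1\}$, and measure
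\[
P\otimes r+p\otimes R-|P|\,p\otimes r
\]
on $\{A=0\}$. This has the required margins and is linear in $(P,Q,R)$. It is positive when $dP/dP\dg$ and $dR/dR\dg$ are within $1/4$ of one. It therefore suffices to match the barycenters of $(P,Q,R)$ in Lemma \ref{mix}.

\smallskip\noindent\emph{The term $n^{-1/2}$.} Keep $(P\dg,Q\dg,R\dg)$, and change the law of $Y_1$ among the treated from $r$ to $\{1+cn^{-1/2}(m-\int m\,dr)\}r$. The target moves by a multiple of $n^{-1/2}$, and the chi-squared divergence per observation is $O(c^2/n)$. Le Cam's two-point bound applies.

\smallskip\noindent\emph{The term $\ep_b\ep_\mu$.} The four functions
\[
g\dg-1,\qquad \omega\dg,\qquad b\dg\omega\dg g\dg,\qquad b\dg\omega\dg g\dg(m-\mu\dg)
\]
are linearly independent. Indeed, their span contains $V\dg$, and $\omega\dg$ lies outside the span of $V\dg$ by \eqref{V}. Choose bounded $u$ and $v$ whose inner products with them in $L^2(P\dg)$ are $(0,e\dg,0,0)$ and $(0,0,0,e\dg)$. Keep $\omega=\omega\dg$ and $g=g\dg$, and put $P=(1+su+tv)P\dg$. Then $|R|=|P|$ and
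\[
e=e\dg(1+s),\qquad b=b\dg(1+s),\qquad\mu=\mu\dg+t .
\]
The equal mixture of the points $(s,t)$ and $(-s,-t)$ has barycenter $(P\dg,Q\dg,R\dg)$, and its mean value of $F$ is $F\dg+e\dg st$. Compare it with the point mass at the barycenter, taking $s=c\ep_b$ and $t=c\ep_\mu$. Lemma \ref{mix} applies with $\Delta=c^2\ep_b\ep_\mu$.

\smallskip\noindent\emph{The term $\min(\ep_\omega\ep_g,\ep_\mu)$.} Call a set $B$ of positive $P\dg$-measure \emph{removable} if the components of $V\dg$ are linearly independent off $B$. Sets of small measure are removable, by continuity of the Gram matrix. Atoms are also removable: by \eqref{V}, a combination that vanishes off an atom vanishes on it too. Every set of positive measure contains an atom or sets of arbitrarily small positive measure. Since $m$ is nonconstant, there are removable sets $B,B'$ on which $m$ has different $S\dg$-averages.

For a bounded $h$ that vanishes on $B$, put
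\[
\omega=\omega\dg(1+s1_B),\quad g=g\dg(1+t1_B),\quad b=b\dg,\quad\mu=\mu\dg,\quad P=(1+h)P\dg .
\]
There are vectors $c_1,c_2$, not depending on $(s,t,h)$, such that
\begin{gather*}
\int V\,dP=\int V\dg h\,dP\dg+sc_1+tc_2+st\,c_B,\\
c_B=\Big(0,\ S\dg(B),\ \int_B(m-\mu\dg)\,dS\dg\Big)\T .
\end{gather*}
Since $B$ is removable, there are bounded $h_1,h_2,h_B$ that vanish on $B$ and whose inner products with $V\dg$ are $-c_1,-c_2,-c_B$. Then $h=sh_1+th_2+st\,h_B$ makes \eqref{V} hold, and
\[
P=(1+h)P\dg,\qquad Q=(1+h+s1_B)Q\dg,\qquad R=(1+h+t1_B)R\dg .
\]
The average of the points $\pm(s,t)$ is $(1+st\,h_B)(P\dg,Q\dg,R\dg)$.

Choose positive weights with $w+w'=1$ and $wS\dg(B)=w'S\dg(B')$. Let $\Pi_0$ give weight $w/2$ to each of the points $\pm(s,t)$ for $B$, and weight $w'/2$ to each of the points $\pm(s,-t)$ for $B'$. Its barycenter $\bar\theta$ is $(1+st\,\bar h)(P\dg,Q\dg,R\dg)$, where
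\[
\bar h=wh_B-w'h_{B'},\qquad \int V\dg\bar h\,dP\dg=(0,0,\kappa)\T .
\]
Here $\kappa\ne0$, because the averages of $m$ on $B$ and $B'$ differ. Thus $\bar\theta$ has $\omega=\omega\dg$, $g=g\dg$, $b=b\dg$ and $\mu=\mu\dg+st\kappa/e(\bar\theta)$. Every point in the support of $\Pi_0$ has $F=\mu\dg e$. Taking $\Pi_1$ to be the point mass at $\bar\theta$ gives $\Delta=|st\kappa|/e(\bar\theta)$. Choose $0\le s\le c\ep_\omega$ and $0\le t\le c\ep_g$ with $st=c^2\min(\ep_\omega\ep_g,\ep_\mu)$. All the resulting laws lie in $\mathcal P(\ep)$, and Lemma \ref{mix} gives the bound.

\smallskip
Finally, take $\ep=(1,1,1,1)$. The second construction has $\omega=\omega\dg$ and $g=g\dg$ throughout. In the third, every law has $b=b\dg$ and $\mu$ constant in $x$. In both, $\Delta$ is a positive constant. This proves the last two statements.

\subsection{Proof of Theorem \ref{t4}}

Let $K\ge4$. By Appendix \ref{app:cell}, $(\omega,b)$ and $(g,\mu)$ form a nuisance pair near any nondegenerate law. Choose a neighborhood on which $e$ is bounded below. By Theorem \ref{t1} and Chebyshev's inequality, \eqref{est} with fixed working values is uniformly consistent whenever either side is correct.

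For the converse, suppose that $(\eta_1,\eta_2)$ is doubly robust on $U$. For $\theta_0\in U$, let $L_j=\{\theta\in U:\eta_j(\theta)=\eta_j(\theta_0)\}$, with tangent space $T_j$ at $\theta_0$. By the rank condition, $T_1+T_2$ is the whole tangent space of $\Theta$. Let $H$ be the Hessian of $F$ at $\theta_0$.

\medskip\noindent\textit{Step 1: $F$ agrees with its tangent plane on $L_1\cup L_2$.}
By Lemma \ref{mix}, two finite mixtures, each supported on $L_1$ or on $L_2$, have the same mean of $F$ whenever they have the same barycenter. Hence $F$ extends from $L_j$ to an affine function $\ell_j$ on the affine hull of $L_j$. Moreover, $\ell_1=\ell_2$ on the intersection of the two convex hulls.

The relative interiors of these convex hulls meet. Otherwise a hyperplane would separate them \citep[Theorem 11.3]{Rock}. It would pass through $\theta_0$ and be tangent there to both $L_1$ and $L_2$, which is impossible because $T_1+T_2$ is the whole space. So $\ell_1$ and $\ell_2$ agree on a relatively open subset of the intersection of the affine hulls, and hence on all of it. They therefore have a common affine extension $\ell$.

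The function $F-\ell$ vanishes on $L_1\cup L_2$, so its differential at $\theta_0$ is zero. Since $\theta_0$ was arbitrary,
\begin{equation}\label{tan}
F(\theta)=F(\theta')+dF_{\theta'}(\theta-\theta')\qquad\text{for all }\theta,\theta'\in L_j .
\end{equation}
Differentiate \eqref{tan} along $L_j$ at $\theta_0$, first in $\theta'$ and then in $\theta$. This gives
\begin{equation}\label{iso}
H(v,\theta-\theta_0)=0,\qquad H(v,v')=0\qquad(v,v'\in T_j,\ \theta\in L_j).
\end{equation}

\medskip\noindent\textit{Step 2: the Hessian.}
The function $F$ depends on $\theta$ only through $\pi(\theta)=(P,Q,R)$. The linear map $\pi$ sends $\Theta$ onto an open subset of an affine space of dimension $3K-2$. We show that $H$, viewed on this space, is nonsingular on a dense open set when $K=2$ or $3$.

For a tangent vector $v$, let $\dot P,\dot\omega,\dot g,\dot b$ be the derivatives of the logarithms of $P,\omega,g,b$, and let $\dot\mu$ be the derivative of $\mu$. Put $z=m-\mu$. Apply \eqref{e2} to a single cell, with the working values of $\theta_0$. It expresses $F$ as an affine function plus a second-order remainder, so
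\[
\tfrac12H(v,v)=e\,\dot b\,\dot\mu+\sum Sz\,\dot\omega\,\dot g .
\]
Differentiating \eqref{V} gives
\begin{align}
\sum(R-P)\dot P+\sum R\dot g&=0,\label{ca}\\
\sum(S-Q)(\dot P+\dot\omega)+\sum S\dot g+e\dot b&=0,\label{cb}\\
\sum Sz(\dot P+\dot\omega+\dot g)&=e\dot\mu.\label{cc}
\end{align}
Every solution of these equations comes from a tangent vector, once a constant is added to $\dot P$ to preserve total mass. Adding a constant does not affect the equations.

Consider a law at which $z$ has no zero entry and $S-Q=\kappa Sz$ with $\kappa\ne0$. Subtracting $\kappa$ times \eqref{cc} from \eqref{cb} gives $e\dot b=-\sum Q\dot g-\kappa e\dot\mu$. With $N=Sz\dot\omega-Q\dot\mu$, we obtain
\begin{equation}\label{form}
\tfrac12H(v,v)=-\kappa e\,\dot\mu^2+\sum\dot g\,N .
\end{equation}

If $K=3$, choose $S$ so that $z$ has no zero entry. In \eqref{ex}, take $w=\kappa z$ with $\kappa\neq0$ small, and take $t$ nonconstant. Then $R-P=\kappa Szt$ and $Sz$ are linearly independent, so \eqref{ca} and \eqref{cc} can be solved for $\dot P$ whatever $(\dot\mu,\dot g,N)$ is. These seven numbers are therefore coordinates on the tangent space, and \eqref{form} is nonsingular. The determinant of the Hessian is a rational function, so it is nonzero on a dense open set.

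If $K=2$, take any law with $R\ne P$. Then $z$ has no zero entry. The vectors $S-Q$, $R-P$ and $Sz$ are nonzero and each sums to zero, so $S-Q=\kappa Sz$ and $R-P=\kappa'Sz$ with $\kappa\kappa'\ne0$. Given \eqref{cc}, equation \eqref{ca} becomes
\[
\sum P\dot g=\kappa'\sum N .
\]
Thus $(\dot\mu,\dot g,N)$ identifies the four-dimensional tangent space with this hyperplane of $\mathbb R^5$. A vector orthogonal to the hyperplane under \eqref{form} has $\dot\mu=0$, $N=\lambda P$ and $\dot g=-\lambda\kappa'(1,1)$ for some $\lambda$. It lies in the hyperplane only if $\lambda=0$. Hence the Hessian is nonsingular.

\medskip\noindent\textit{Step 3: $K=3$ is impossible.}
Choose $\theta_0\in U$ with a nonsingular Hessian. By \eqref{iso}, the Hessian vanishes on $\pi T_1$ and on $\pi T_2$. A subspace on which a nonsingular form vanishes has at most half the dimension, here at most three. Two such subspaces cannot span seven dimensions, a contradiction.

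\medskip\noindent\textit{Step 4: $K=2$ is impossible.}
Label the levels $0$ and $1$, and use subscripts for entries. Choose $\theta_0\in U$ with
\begin{equation}\label{gen}
R\ne P,\qquad b\ne1,\qquad b\,g_0g_1\ne1 .
\end{equation}
This is possible because, for fixed $R\ne P$, the value $b=|Q|/\sum Qg$ is strictly monotone in $Q_1/|Q|$.

By the dimension count of Step 3, $\pi T_1$ is two-dimensional, and so it equals its own orthogonal complement under the Hessian. By \eqref{iso}, $\pi(L_1)$ lies in the plane $\pi(\theta_0)+\pi T_1$. It contains a neighborhood of $\pi(\theta_0)$ in that plane, because the differential of $\pi$ maps $T_1$ onto $\pi T_1$. By \eqref{tan}, $F$ is affine on this neighborhood. So are $S_0$ and $S_1$, since $S_0+S_1=e$ and $m(0)S_0+m(1)S_1=F$.

The entries of
\[
u=(S_1,Q_0,R_0,P_1),\qquad v=(S_0,Q_1,R_1,P_0)
\]
therefore extend to nonzero linear forms on the three-dimensional linear span of the plane. Because $S=bQR/P$, they satisfy the polynomial identity $u_1u_2u_3u_4=v_1v_2v_3v_4$. By unique factorization, $u_i=c_iv_{\sigma(i)}$ for some permutation $\sigma$ and constants $c_i$. Hence $v$ determines $(P,Q,R)$, and $v$ ranges over a three-dimensional subspace of $\mathbb R^4$.

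On that subspace we also have
\[
u_1+v_1-u_2-v_2=0,\qquad u_3+v_3-u_4-v_4=0 .
\]
Substituting $u_i=c_iv_{\sigma(i)}$ gives two linear forms on $\mathbb R^4$ that vanish on the same hyperplane. They are linearly dependent. So there is a nonzero $w=(\lambda,-\lambda,\nu,-\nu)$ with $w_ic_i=-w_{\sigma(i)}$ for every $i$. Multiplying by $v_{\sigma(i)}$ shows that, at $\theta_0$, the lists
\[
(\lambda S_1,\,-\lambda Q_0,\,\nu R_0,\,-\nu P_1)\qquad\text{and}\qquad(-\lambda S_0,\,\lambda Q_1,\,-\nu R_1,\,\nu P_0)
\]
agree up to order. We may assume that $\lambda>0$, or that $\lambda=0$ and $\nu>0$. Compare the positive entries.
\begin{itemize}
\item If $\lambda=0$, then $R_0=P_0$. If $\nu=0$, then $S_1=Q_1$.
\item If $\lambda>0$ and $\nu>0$, then $S_1=Q_1$ or $S_1R_0=Q_1P_0$.
\item If $\lambda>0>\nu$, then $S_1=Q_1$ or $S_1P_1=Q_1R_1$.
\end{itemize}
Each of $R_0=P_0$ and $S_1=Q_1$ forces $R=P$. The other two equations say that $b\,g_0g_1=1$ and $b=1$, respectively. Every case contradicts \eqref{gen}.

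\medskip\noindent\textit{Step 5: no triple robustness.}
Any two members of a triply robust collection form a doubly robust pair. By \eqref{iso}, $H$ vanishes on each of $T_1,T_2,T_3$. By the rank condition, $T_1\cap T_2$, $T_1\cap T_3$ and $T_2\cap T_3$ span the tangent space, and any two of them lie in a common $T_j$. Hence $H=0$ throughout $U$, and the rational function $F$ is affine on $\Theta$.

Fix $P\ne R$ and $e$, and let $Q$ vary. Then $\sum Qgm/\sum Qg$ is affine in $Q$. After homogenizing, the linear form $\sum Qg$ divides $(\sum Qgm)(\sum Q)$. This requires $m$ or $g$ to be constant, a contradiction. \hfill$\square$

\end{document}
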